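\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\KL}{\kappa_{\mathrm{KL}}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotically optimal universal energy bounds]{Asymptotically optimal universal lower bounds for potential energy of spherical codes}
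\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in large dimension $n$ the energy of $N$ points on the sphere is at least $1-\eps$ times the mean energy of $N$ random points, counted over the pairs with inner product at most $s$, as soon as $N\ge e^{(n-1)(\kappa(s)+\eps)}$. Here $\kappa$ is the exponent of Delsarte's linear program for codes. The bound is uniform in $s$, in $N$ and in the absolutely monotone potential. The universal lower bound of Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova needs the larger Kabatiansky--Levenshtein exponent, and for the Newton potential we improve it by an exponential factor at every positive rate. Using a theorem of Salmon, we also show that no function in the Delsarte--Yudin method gives a better exponent. In a new range of Gauss and Riesz potentials we obtain the minimal energy itself up to a factor $1+o(1)$.
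\end{abstract}

\maketitle

\section{Introduction}

Energy minimization on the sphere links two classical problems. Flat potentials ask for well distributed points, and steep ones ask for maximal codes. In high dimension the best general bounds for both come from linear programming. The asymptotic strength of this method for codes was determined in 2026. In this article we determine it for energy.

For a finite set $C\subset\Sp^{n-1}$ and a potential $h:[-1,1]\to[0,\infty]$ put
\[
E(C;h):=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle),\qquad \cE(n,N;h):=\inf_{|C|=N}E(C;h).
\]
We call $h$ \emph{absolutely monotone} if $h^{(i)}\ge0$ on $[-1,1)$ for all $i\ge0$ and $h(1)=h(1^-)$. Examples are the Gauss potentials $e^{\beta t}$, $\beta>0$, and the Riesz potentials $(2-2t)^{-p/2}$, $p>0$, including the Newton potential $p=n-2$. The inner product of two independent uniform points has the law
\[
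d\mu_n(t):=c_n(1-t^2)^{(n-3)/2}\,dt,\qquad c_n\asymp\sqrt n ,
\]
and averaging over random codes gives
\begin{equation}\label{random}
\cE(n,N;h)\le N(N-1)\int_{-1}^1h\,d\mu_n .
\end{equation}

Lower bounds come from the linear program of Delsarte and Yudin \cite{DGS,Y,CK}, whose value we denote by $\cW(n,N;h)$. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} solved this program for polynomials up to a certain degree $\tau(n,N)$. Their \emph{universal lower bound} (ULB) holds for all absolutely monotone $h$ and is the energy counterpart of Levenshtein's bound \cite{Lev}. In many cases it was later improved by polynomials of degree $\tau(n,N)+4$ \cite{Lift}. Its limit as $N\to\infty$ was studied by Hardin, Michaels and Saff \cite{HMS}. Cohn and de Courcy-Ireland \cite{CdCI} used a Euclidean analogue to show that random lattices are asymptotically optimal for wide Gaussians. For codes, the exponent $\KL(s)$ of Kabatiansky and Levenshtein \cite{KL} was recently lowered by the moving-subspace construction of \cite[Chapter 2]{OAI}. Salmon \cite{Sal} then found the exact exponent $\kappa(s)$ of Delsarte's program.

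Our main result, Theorem \ref{main}, states that for $n\ge n_0(\eps)$, all $s\in(0,1)$ and all absolutely monotone $h$,
\begin{equation}\label{intro}
\cE(n,N;h)\ge\cW(n,N;h)\ge(1-\eps)N^2\int_{-1}^sh\,d\mu_n\qquad\text{if } N\ge e^{(n-1)(\kappa(s)+\eps)} .
\end{equation}
Theorem \ref{converse} is the converse: if $N\le e^{nR}$ with $R<\kappa(s)$, then
\[
\cW(n,N;h)\le e^{o(n)}N^2\int_{-1}^sh\,d\mu_n .
\]
By Proposition \ref{compare}, the ULB and all its refinements of degree $\tau(n,N)+o(n)$ give at most \eqref{intro} with $\KL(s)>\kappa(s)$ in place of $\kappa(s)$.

The new bounds for codes do not give \eqref{intro} directly. With Tur\'an's theorem they yield the energy bound $N^2h(s)e^{-n\kappa(s)-o(n)}$, whereas \eqref{intro} has $(1-s^2)^{n/2}$ in place of $e^{-n\kappa(s)}$. For $s=1/2$ these factors are about $e^{-0.275n}$ and $e^{-0.144n}$. The difficulty is that a polynomial for the code problem may be arbitrarily large on $(s,1)$, while for energy it has to stay below $h$. Our main tool is an uncertainty inequality (Proposition \ref{uncertainty}) that controls the kernels of \cite{OAI} on this interval.

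Section 2 sets up the linear programs and proves the uncertainty inequality. Section 3 contains the construction of the auxiliary functions, the main theorem, and the comparison with the ULB. It does not depend on the results of \cite{OAI,Sal}. Section 4 uses \cite{Sal} to prove optimality and gives examples.

\section{Linear programming framework and matrix-valued spherical functions}

\subsection{The linear programs of Delsarte and Yudin}

Let $P_k^{(n)}$ be the Gegenbauer polynomials, orthogonal for $\mu_n$, with $P_k^{(n)}(1)=1$. A continuous function $f$ on $[-1,1]$ is \emph{positive definite} on $\Sp^{n-1}$ if $f(\langle x,y\rangle)$ is a positive semidefinite kernel. By Schoenberg's theorem \cite{Sch} this means that $f=\sum_kf_kP_k^{(n)}$ with $f_k\ge0$ and $\sum f_k<\infty$. Then $f_0=\int f\,d\mu_n$ and $|f|\le f(1)$. Let $A_{n,h}$ be the set of $f\le h$ for which $f-f_0$ is positive definite. Yudin's bound \cite{Y} is
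\[
\cE(n,N;h)\ge\cW(n,N;h):=\sup_{f\in A_{n,h}}N^2\Big(f_0-\frac{f(1)}N\Big).
\]
The series converge uniformly, so the supremum does not change if $f$ is required to be a polynomial. We write $\cW_\tau$ for the supremum over polynomials of degree at most $\tau$.

Let $\tau(n,N)$ be the integer for which $N\in(D(n,\tau),D(n,\tau+1)]$, where $D(n,\tau)$ is the bound of \cite{DGS} for $\tau$-designs. Levenshtein's quadrature rule has nodes $\alpha_1<\dots<\alpha_k<1$ and weights $\rho_i>0$. It satisfies $f_0=f(1)/N+\sum_i\rho_if(\alpha_i)$ whenever $\deg f\le\tau(n,N)$.

\begin{theorem}[{\cite[Theorem 3.1]{BDHSS}}]\label{ULB}
If $h$ is absolutely monotone, then
\[
\cE(n,N;h)\ge\cW_{\tau(n,N)}(n,N;h)=N^2\sum_i\rho_ih(\alpha_i).
\]
\end{theorem}

Let $\Del(n,s)$ be the infimum of $f(1)/f_0$ over positive definite polynomials with $f_0>0$ and $f\le0$ on $[-1,s]$. For $0<k<1$ let $\eK,\eE$ be the complete elliptic integrals of modulus $k$, and let $\eK'$ be the integral of the first kind of modulus $\sqrt{1-k^2}$. Define $\mathcal F$ on $(0,1)$ by
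\begin{equation}\label{elliptic}
s=\frac{\eK-\eE}{k\eK},\qquad
\mathcal F(s):=\frac12\log\frac{\eK}{\pi}+\frac14\log k+\frac{\eK'\big(2\eE-(1-k^2)\eK\big)}{2\pi}.
\end{equation}
This is the function $F_{\mathrm S}$ of \cite{Sal}, rewritten with Legendre's relation.

\begin{theorem}[{Salmon \cite[Theorem 1.1]{Sal}}]\label{salmon}
For $0<s<1$ we have $\frac1n\log\Del(n,s)\to\mathcal F(s)$.
\end{theorem}

\subsection{The exponent $\kappa$}

For $w\ge1$ put $\sfs(w):=\sqrt{1-w^{-2}}$ and
\[
S(w):=\frac12\int_0^1\log\frac{w^2-v^2}{1-v^2}\,dv=\frac{w+1}2\log\frac{w+1}2-\frac{w-1}2\log\frac{w-1}2 .
\]
The Kabatiansky--Levenshtein exponent is $\KL(s):=S\big((1-s^2)^{-1/2}\big)$.

Let $\nu=\sum_{j=1}^{r+1}\nu_j\delta_{w_j}$ be a probability measure with $w_1>\dots>w_{r+1}>1$ and all $\nu_j>0$. Put $\sfs(\nu):=\sum_j\nu_j\sfs(w_j)$ and
\[
U_\nu(v):=\sum_{j=1}^{r+1}\nu_j\frac{1-v^2}{w_j^2-v^2}=\prod_{j=1}^{r+1}\frac{z_j^2-v^2}{w_j^2-v^2}.
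\]
The zeros interlace the poles: $w_1>z_1>w_2>\dots>w_{r+1}>z_{r+1}=1$. Define
\[
\Phi(\nu):=-\frac12\int_0^1\log U_\nu(v)\,dv=\sum_{j=1}^{r+1}\big(S(w_j)-S(z_j)\big),\qquad
\kappa(s):=\inf_{\sfs(\nu)=s}\Phi(\nu).
\]
This is the exponent of the spherical construction in \cite{OAI,Sal}, in a parametrization that suits us. We verify in Lemma \ref{closed} that $\kappa=\mathcal F$. The strict inequality in the next lemma is due to \cite{OAI}.

\begin{lemma}\label{kappa}
The function $\kappa$ is a continuous increasing bijection from $(0,1)$ to $(0,\infty)$, and $\kappa<\KL$. The function $\kappa^*(s):=\kappa(s)+\frac12\log(1-s)$ is negative, nonincreasing and bounded. In particular $\kappa^*(1):=\kappa^*(1^-)$ exists.
\end{lemma}

\begin{proof}
We have $U_\nu\le\sum\nu_jw_j^{-2}\le1-\sfs(\nu)^2$, and a one-point measure gives $\KL$. Hence
\[
-\tfrac12\log(1-s^2)\le\kappa(s)\le\KL(s).
\]
Since $\Phi$ is convex in $\nu$ and $\sfs$ is linear, $\kappa$ is convex. These facts give the first assertion and the bound $\kappa^*\ge-\frac12\log2$.

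Let $\sfs(w)=s$ and $1<w'<w$. Consider $(1-\eps)\delta_{w(\eps)}+\eps\delta_{w'}$, where $w(\eps)$ is chosen to keep $\sfs$ equal to $s$. The derivative of $\Phi$ at $\eps=0$ is $-\frac12\int_0^1\frac{w^2-v^2}{w'^2-v^2}\,dv+O(1)$, which is negative for $w'$ near $1$. Thus $\kappa(s)<\KL(s)$.

If $\sfs(\nu)=s<s'$ and $w$ is large, then $\sfs(\theta\nu+(1-\theta)\delta_w)=s'$ for some $\theta$, and $\theta\to(1-s')/(1-s)$ as $w\to\infty$. For this measure $\Phi\le\Phi(\nu)-\frac12\log\theta$. Hence $\kappa^*$ is nonincreasing. It is negative because $\KL(s)=o(s)$ as $s\to0$.
\end{proof}

Write $\Av[U]:=\frac1\pi\int_{-1}^1U(v)(1-v^2)^{-1/2}dv$. For real $b$ with $|b|>1$ we have $\Av[1/(b-v)]=\operatorname{sgn}(b)/\sqrt{b^2-1}$. Therefore
\begin{equation}\label{arcsine}
\Av\Big[\frac{1-v}{b-v}\Big]=1-\sqrt{\frac{b-1}{b+1}},\qquad
\Av\Big[\frac{1-v^2}{w^2-v^2}\Big]=1-\sfs(w),\qquad \Av[U_\nu]=1-\sfs(\nu).
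\end{equation}

\begin{lemma}\label{scalar}
Let $\sigma=\sfs(\nu)<t<1$ and $\gamma\ge0$. If
\begin{equation}\label{scalarhyp}
1-t\ge\Av\bigg[\Big(\frac1{U_\nu(v)}+\frac{\gamma^2(1-t^2)}{1-v^2}\Big)^{-1}\bigg],
\end{equation}
then $\displaystyle\gamma\ge\Gamma(t):=\frac{t-\sigma}{(1-\sigma)(1-t^2)}$.
\end{lemma}

\begin{proof}
Put $z=\gamma^2(1-t^2)$. The function $U_\nu$ is a convex combination of the functions
\[
c\,\frac{1-v^2}{w^2-v^2},\qquad w\in\{w_1,\dots,w_{r+1}\},\quad c=\frac{1-\sigma}{1-\sfs(w)}.
\]
The right side of \eqref{scalarhyp} is concave in $U_\nu$, so \eqref{scalarhyp} holds for one of these functions. By \eqref{arcsine} this says that $1-t\ge c(1-\sfs(\tilde w))$, where $\tilde w^2=w^2+cz$.

Put $x=(1-t)/(1-\sigma)$ and $y=1-\sfs(w)$, both in $(0,1)$. Then $w^{-2}=y(2-y)$ and $\tilde w^{-2}\le xy(2-xy)$. Therefore
\[
(1-\sigma)z=y(\tilde w^2-w^2)\ge\frac1{x(2-xy)}-\frac1{2-y}\ge\frac1{x(2-x)}-1=\frac{(t-\sigma)^2}{(1-t)(1+t-2\sigma)},
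\]
because the middle expression decreases in $y$. It remains to note that $1+t-2\sigma\le(1+t)(1-\sigma)$.
\end{proof}

\subsection{Matrix-valued spherical functions}

Fix $r\ge0$ and let $n\ge2r+8$. Let $G=SO(n)$, let $H=SO(n-1)$ be the stabilizer of $e=e_n$, and put $t(g)=\langle ge,e\rangle$. The $H$-bi-invariant functions on $G$ are the functions of $t$, and Haar measure gives $t$ the law $\mu_n$. We use the classical branching, tensor product, Casimir and dimension formulas; see \cite{GW}. Norms of operators are Hilbert--Schmidt norms.

Fix an irreducible unitary representation $W=W_\eta$ of $H$ with highest weight $\eta=(\eta_1,\dots,\eta_r,0,\dots)$, and let $d=\dim W$. The irreducible representations $V_\lambda$ of $G$ that contain $W$ are indexed by
\[
\cY:=\{\lambda=(\lambda_1,\dots,\lambda_{r+1},0,\dots):\ \lambda_1\ge\eta_1\ge\lambda_2\ge\dots\ge\eta_r\ge\lambda_{r+1}\ge0\}.
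\]
Each contains $W$ exactly once. Let $\iota_\lambda:W\to V_\lambda$ be an isometric $H$-map and $D_\lambda=\dim V_\lambda$. By Schur orthogonality the $\operatorname{End}(W)$-valued functions
\[
\varphi_\lambda(g):=\frac{\sqrt{D_\lambda}}d\;\iota_\lambda^*\,g\,\iota_\lambda,\qquad\lambda\in\cY,
\]
are orthonormal in $L^2(G)$. Let $\mathcal H$ be their linear span. The function $\|\varphi_\lambda(g)\|^2$ depends only on $t$, and $d\omega_\lambda:=\|\varphi_\lambda\|^2d\mu_n$ is a probability measure on $[-1,1]$.

For $1\le j\le r+1$ put
\[
L_j:=\lambda_j+\tfrac n2-j,\qquad M_j:=\eta_j+\tfrac{n-1}2-j,\qquad a:=M_{r+1}=\tfrac{n-3}2-r .
\]
Let $\delta_j$ denote the unit weight vectors, and write $\lambda'\sim\lambda$ if $\lambda'=\lambda\pm\delta_j\in\cY$. In that case put $b(\lambda,\lambda'):=\frac12\pm L_j$. Then $b(\lambda',\lambda)=-b(\lambda,\lambda')$ and $|b(\lambda,\lambda')|\ge a+1$.

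The irreducible constituents of $\C^{n-1}\otimes W$ are the $W_{\eta'}$ with $\eta'=\eta\pm\delta_j$ dominant. For these put $b_{\eta'}:=\mp M_j$. Let $A_{ij}=e_ie_j^T-e_je_i^T$ and $X_i=A_{ni}$. Let $Q_{\eta'}$ be the projection of $V_\lambda$ onto its $W_{\eta'}$-component, and put
\[
\beta_{\eta'}(\lambda):=\frac1d\sum_{i<n}\|Q_{\eta'}X_i\iota_\lambda\|^2 .
\]

Parts (a) and (b) of the next lemma, and the values of $p$, underlie the construction in \cite{OAI}. The proof of (c) follows the classical method of characteristic identities \cite{BG}. The numbers $\beta_{\eta'}(\lambda)$ are eigenvalues of Stein--Weiss operators; compare \cite{Br}.

\begin{lemma}\label{spherical}
There are numbers $p(\lambda,\lambda')\ge0$ with $\sum_{\lambda'\sim\lambda}p(\lambda,\lambda')=1$ such that:
\begin{itemize}
\item[(a)] $t\varphi_\lambda=\sum_{\lambda'\sim\lambda}J(\lambda,\lambda')\varphi_{\lambda'}$, where $J(\lambda,\lambda')=\sqrt{p(\lambda,\lambda')p(\lambda',\lambda)}$.
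\item[(b)] For all $\lambda,\lambda'\in\cY$, the function $\tr(\varphi_\lambda\varphi_{\lambda'}^*)$ is a positive definite polynomial in $t$.
\item[(c)] With $u=av$, the rational function
\[
U_\lambda(v):=\prod_{j=1}^{r+1}\frac{M_j^2-u^2}{L_j^2-(u-\frac12)^2}
\]
is positive on $(-1,1)$ and satisfies
\begin{equation}\label{twoforms}
U_\lambda(v)=\sum_{\lambda'\sim\lambda}p(\lambda,\lambda')\frac{a-u}{b(\lambda,\lambda')-u},\qquad
\frac1{U_\lambda(v)}=\frac1{a-u}\Big(\frac{n-1}2-u+\sum_{\eta'}\frac{\beta_{\eta'}(\lambda)}{u-b_{\eta'}}\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $\C^n\otimes V_\lambda$ is the sum of the $V_{\lambda\pm\delta_j}$ with dominant weight. The component of the isometric $H$-map $e\otimes\iota_\lambda$ in $V_{\lambda'}$ is a multiple of $\iota_{\lambda'}$ if $\lambda'\in\cY$, and is zero otherwise. Let $p(\lambda,\lambda')$ be the squared modulus of the multiplier. Compressing the action of $g$ by $e\otimes\iota_\lambda$ gives
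\[
t\,\iota_\lambda^*g\iota_\lambda=\sum_{\lambda'\sim\lambda}p(\lambda,\lambda')\,\iota_{\lambda'}^*g\iota_{\lambda'}.
\]
So multiplication by $t$ has the matrix $p(\lambda,\lambda')\sqrt{D_\lambda/D_{\lambda'}}$ in the basis $(\varphi_\lambda)$. This matrix is symmetric, which gives (a).

(b) Up to a positive factor, the function is $\langle gTg^{-1},T\rangle$ for the $H$-fixed vector $T=\iota_\lambda\iota_{\lambda'}^*$ in the finite-dimensional representation $\operatorname{Hom}(V_{\lambda'},V_\lambda)$.

(c) Consider the self-adjoint operator $\mathsf M=\frac{n-1}2-\sum_{i<j}A_{ij}\otimes A_{ij}$ on $\C^n\otimes V_\lambda$. The Casimir operator $-\sum_{i<j}A_{ij}^2$ acts on $V_\lambda$ by $C_\lambda=\sum_j\lambda_j(\lambda_j+n-2j)$, and on $\C^n$ by $n-1$. So $\mathsf M$ acts on the summand $V_{\lambda'}$ by $\frac12(C_{\lambda'}-C_\lambda)=b(\lambda,\lambda')$.

The operator $\mathsf M$ also acts on $\operatorname{Hom}_H(W,\C^n\otimes V_\lambda)$, with the simple eigenvalues $b(\lambda,\lambda')$, $\lambda'\sim\lambda$. The splitting $\C^n=\C e\oplus\C^{n-1}$ gives a second orthogonal basis of this space. It consists of $e\otimes\iota_\lambda$ and one map into $\C^{n-1}\otimes W_{\eta'}$ for each $\eta'=\eta\pm\delta_j$ that occurs in $V_\lambda$. We compute $\mathsf M$ in this basis, after normalization. First,
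\[
\mathsf M(e\otimes\iota_\lambda)=\tfrac{n-1}2\,e\otimes\iota_\lambda+\sum_{i<n}e_i\otimes X_i\iota_\lambda .
\]
So the corner entry is $\frac{n-1}2$, and the other entries of the first column have squared moduli $\beta_{\eta'}(\lambda)$. Second, the compression of $\mathsf M$ to $\C^{n-1}\otimes V_\lambda$ is $\frac{n-1}2-\sum_{i<j<n}A_{ij}\otimes A_{ij}$. By the Casimir formula for $H$, the remaining block is diagonal with entries $\frac12(C^H_\eta-C^H_{\eta'}+1)=b_{\eta'}$.

Now compute the corner entry of $(u-\mathsf M)^{-1}$ by the spectral theorem, by the Schur complement, and by Cramer's rule:
\[
\sum_{\lambda'\sim\lambda}\frac{p(\lambda,\lambda')}{u-b(\lambda,\lambda')}
=\Big(u-\frac{n-1}2-\sum_{\eta'}\frac{\beta_{\eta'}(\lambda)}{u-b_{\eta'}}\Big)^{-1}
=\frac{\prod_{\eta'\text{ in }V_\lambda}(u-b_{\eta'})}{\prod_{\lambda'\sim\lambda}(u-b(\lambda,\lambda'))}.
\]
If $\lambda$ and $\eta$ interlace strictly, the last quotient is $U_\lambda(v)/(u-a)$. This remains true in general, because the missing factors cancel in pairs. Indeed, $\lambda-\delta_j$ and $\eta+\delta_j$ are both missing exactly when $\lambda_j=\eta_j$, and then $\frac12-L_j=-M_j$. Likewise $\lambda+\delta_{j+1}$ and $\eta-\delta_j$ are both missing exactly when $\lambda_{j+1}=\eta_j$, and then $\frac12+L_{j+1}=M_j$. This proves \eqref{twoforms}. Positivity follows from $M_j\ge a$ and $L_j\ge a+\frac12$.
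\end{proof}

\subsection{An uncertainty inequality}

The first formula in \eqref{twoforms} relates $U_\lambda$ to multiplication by $t$. The second makes $1/U_\lambda$ the eigenvalue of a second-order differential operator. Together they limit how far a weight $\chi^2$ can move the mean of $\omega_\lambda$.

\begin{proposition}\label{uncertainty}
Let $\lambda\in\cY$, let $\chi\in C^1[-1,1]$ be real with $\int\chi^2d\omega_\lambda=1$, and put $Z=\int(1-t^2)\chi'(t)^2\,d\omega_\lambda$. Then
\[
1-\int t\chi^2\,d\omega_\lambda\ \ge\ \Av\bigg[\Big(\frac1{U_\lambda(v)}+\frac Z{a^2(1-v^2)}\Big)^{-1}\bigg].
\]
\end{proposition}

\begin{proof}
By approximation in $C^1$ we may assume that $\chi$ is a polynomial. Then $\psi:=\chi\varphi_\lambda=\sum_\xi c_\xi\varphi_\xi$ is a finite sum over $\xi\in\cY$, with real $c_\xi$ and $\sum c_\xi^2=1$.

Put $\vartheta(b)=\sqrt{(b-a)/(b+a)}$, so that $\vartheta(b)\vartheta(-b)=1$. For $\xi'\sim\xi$,
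\[
2J(\xi,\xi')c_\xi c_{\xi'}\le p(\xi,\xi')\,\vartheta(b(\xi,\xi'))\,c_\xi^2+p(\xi',\xi)\,\vartheta(b(\xi',\xi))\,c_{\xi'}^2 .
\]
By \eqref{arcsine} and \eqref{twoforms}, $\sum_{\xi'}p(\xi,\xi')\vartheta(b(\xi,\xi'))=1-\Av[U_\xi]$. Summing over adjacent pairs and using Jensen's inequality, we get
\begin{equation}\label{step1}
1-\langle t\psi,\psi\rangle\ge\sum_\xi c_\xi^2\,\Av[U_\xi]\ge\Av\bigg[\Big(\sum_\xi\frac{c_\xi^2}{U_\xi}\Big)^{-1}\bigg].
\end{equation}

For a smooth function $\phi$ on $G$ put
\[
\nabla\phi(g)=\sum_{i<n}e_i\otimes\frac d{dx}\phi(e^{xX_i}g)\Big|_{x=0}.
\]
Then $|\nabla t|^2=1-t^2$. Also $\nabla\varphi_\xi=(\sqrt{D_\xi}/d)\,T_\xi\,g\,\iota_\xi$, where $T_\xi=\sum_ie_i\otimes\iota_\xi^*X_i$ is an $H$-map from $V_\xi$ to $\C^{n-1}\otimes W$. Let $\Pi_{\eta'}$ project $\C^{n-1}\otimes W$ onto $W_{\eta'}$. Then $\|\Pi_{\eta'}T_\xi\|^2=\|T_\xi Q_{\eta'}\|^2=d\beta_{\eta'}(\xi)$. By Schur orthogonality, $\langle\Pi_{\eta'}\nabla\varphi_\xi,\nabla\varphi_{\xi'}\rangle$ equals $\beta_{\eta'}(\xi)$ if $\xi'=\xi$, and is zero otherwise.

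Fix $u=av\in(-a,a)$, and define a Hermitian form on $\mathcal H$ by
\[
\cQ(\phi,\phi')=\frac{(n-1)/2-u}{a-u}\langle\phi,\phi'\rangle+\langle\mathsf B\nabla\phi,\nabla\phi'\rangle,\qquad
\mathsf B=\sum_{\eta'}\frac{\Pi_{\eta'}}{(a-u)(u-b_{\eta'})}.
\]
By \eqref{twoforms}, $\cQ$ is diagonal in the basis $(\varphi_\xi)$, with entries $1/U_\xi(v)$. Since $|b_{\eta'}|\ge a$, we have $\mathsf B\le(a^2-u^2)^{-1}$. The Leibniz rule gives the localization formula familiar from Schr\"odinger operators \cite{CFKS}:
\[
\cQ(\chi\varphi_\lambda,\chi\varphi_\lambda)=\operatorname{Re}\cQ(\varphi_\lambda,\chi^2\varphi_\lambda)+\langle\mathsf B(\nabla\chi\otimes\varphi_\lambda),\nabla\chi\otimes\varphi_\lambda\rangle .
\]
The left side is $\sum_\xi c_\xi^2/U_\xi(v)$. The right side is at most $1/U_\lambda(v)+Z/(a^2-u^2)$. Insert this in \eqref{step1}.
\end{proof}

\section{Universal lower bounds}

In this section $c$ and $C$ denote positive constants that do not depend on $n$.

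\subsection{Kernels with light tails}

For $0<\varkappa\le1$ put
\[
\Psi_\varkappa(v):=v+\frac1\varkappa\log\big(1+\varkappa(1-e^v)\big),\qquad\Psi_0(v):=v+1-e^v .
\]
These functions are concave, with $\Psi_\varkappa(0)=\Psi_\varkappa'(0)=0$ and $\Psi_\varkappa''(0)=-(1+\varkappa)$. For $v<0$ we have $\Psi_\varkappa(v)\ge-v^2$, and $\Psi_\varkappa(v)$ is strictly decreasing in $\varkappa$.

Part (a) below is the moving-subspace construction of \cite{OAI}. Parts (b) and (c) are the additional information that the energy problem requires.

\begin{proposition}\label{kernel}
Fix $\nu$, and put $\sigma=\sfs(\nu)$ and $\varkappa=(1-\sigma)/(1+\sigma)$. For large $n$ there are a polynomial $K\ge0$ and a number $\Lambda=\sigma+O(n^{-2/3})$ with the following properties.
\begin{itemize}
\item[(a)] $K$ and $(t-\Lambda)K$ are positive definite on $\Sp^{n-1}$, with constant coefficients $1$ and $0$, and $K(1)\le e^{n\Phi(\nu)+o(n)}$.
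\item[(b)] $\int_{t\ge\sigma+x}K\,d\mu_n\le e^{-cnx^{3/2}}$ for $x\ge n^{-3/5}$, and $\int|t-\Lambda|K\,d\mu_n=O(n^{-3/5})$.
\item[(c)] Locally uniformly for $x\in(\sigma,1)$,
\[
\int_x^1K\,d\mu_n\le\exp\Big(\frac n2\Psi_\varkappa\Big(\log\frac{1-x}{1-\sigma}\Big)+o(n)\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $\eta_j=\lfloor n(z_j-1)/2\rfloor$, and let $\Omega$ be the box of all $\lambda$ with $|\lambda_j-n(w_j-1)/2|\le n^{1/3}$ for $j\le r+1$. For large $n$ we have $\Omega\subset\cY$. On $\Omega$ we have $L_j/a=w_j+O(n^{-2/3})$ and $M_j/a=z_j+O(n^{-1})$. Hence, uniformly on $[-1,1]$,
\begin{equation}\label{approx}
U_\lambda(v)=U_\nu(v)+O(n^{-2/3}),\qquad U_\lambda(v)\le C(1-v^2).
\end{equation}
Taking residues in \eqref{twoforms} gives $p(\lambda,\lambda\pm\delta_j)=\nu_j(w_j\pm1)/(2w_j)+O(n^{-2/3})$. So $J(\lambda,\lambda\pm\delta_j)=\frac12\nu_j\sfs(w_j)+O(n^{-2/3})$.

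The adjacency matrix of a path with $l$ vertices has largest eigenvalue $2\cos(\pi/(l+1))$. Therefore the largest eigenvalue $\Lambda$ of $J$ restricted to $\Omega$ is $\sigma+O(n^{-2/3})$. Let $(c_\lambda)$ be a nonnegative unit eigenvector for $\Lambda$, and put
\[
\phi=\sum_{\lambda\in\Omega}c_\lambda\varphi_\lambda,\qquad K=\tr(\phi\phi^*).
\]
Then $(t-\Lambda)\phi$ is a nonnegative combination of the $\varphi_\lambda$ with $\lambda\notin\Omega$. Lemma \ref{spherical}(b) and orthonormality give the assertions on positive definiteness and on the constant coefficients.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
K\le\sum_{\lambda\in\Omega}\|\varphi_\lambda\|^2,\qquad|\Omega|\le n^{r+1}.
\end{equation}
In particular $K(1)\le\sum_\Omega D_\lambda/d$. Up to a factor $n^{O(1)}$, Weyl's formula gives $D_\lambda$ as the product of the numbers
\[
\frac{L_i^2-(n/2-j)^2}{(n/2-i)^2-(n/2-j)^2},\qquad i\le r+1<j\le n/2 .
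\]
Passing to Riemann sums, we find $\log D_\lambda=n\sum_iS(w_i)+o(n)$. In the same way $\log d=n\sum_iS(z_i)+o(n)$. This proves (a).

(b) For $\lambda\in\Omega$ and $\gamma\ge0$, let $m_\lambda(\gamma)$ be the mean of the probability measure proportional to $e^{\gamma nt}d\omega_\lambda$. The derivative of $\log\int e^{\gamma nt}d\omega_\lambda$ is $nm_\lambda(\gamma)$. So Markov's inequality gives, for all $\gamma_0\ge0$,
\begin{equation}\label{chernoff}
\log\omega_\lambda([x,1])\le n\int_0^{\gamma_0}(m_\lambda(\gamma)-x)\,d\gamma .
\end{equation}
Apply Proposition \ref{uncertainty} with $\chi$ proportional to $e^{\gamma nt/2}$. Then $Z\le\frac14\gamma^2n^2(1-m_\lambda(\gamma)^2)$, so
\begin{equation}\label{tilt}
1-m_\lambda(\gamma)\ge\Av\bigg[\Big(\frac1{U_\lambda(v)}+\frac{n^2}{4a^2}\cdot\frac{\gamma^2(1-m_\lambda(\gamma)^2)}{1-v^2}\Big)^{-1}\bigg].
\end{equation}
We use $(1/U+y)^{-1}\ge U-yU^2$, together with \eqref{approx} and \eqref{arcsine}, to obtain
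\[
m_\lambda(\gamma)\le\sigma+Cn^{-2/3}+C\gamma^2.
\]
For $x\ge n^{-3/5}$, inequality \eqref{chernoff} with $\gamma_0=\sqrt{x/C}$ now gives $\omega_\lambda([\sigma+x,1])\le e^{-cnx^{3/2}}$. Since $nx^{3/2}\ge n^{1/10}$, the factor $|\Omega|$ from \eqref{CS} can be absorbed by decreasing $c$. This is the first estimate. The second follows from it, because $\int|t-\Lambda|K\,d\mu_n=2\int(t-\Lambda)_+K\,d\mu_n$.

(c) Fix $\gamma$, and let $t$ be a limit point of $\max_{\lambda\in\Omega}m_\lambda(\gamma)$ as $n\to\infty$. Passing to the limit in \eqref{tilt} gives \eqref{scalarhyp}, which excludes $t=1$. The function $\Gamma$ is an increasing bijection from $[\sigma,1)$ to $[0,\infty)$. So Lemma \ref{scalar} gives $t\le\Gamma^{-1}(\gamma)$.

Take $\gamma_0=\Gamma(x)$ in \eqref{chernoff}. Fatou's lemma and \eqref{CS} yield
\[
\limsup_{n\to\infty}\frac1n\log\int_x^1K\,d\mu_n\le\int_0^{\Gamma(x)}(\Gamma^{-1}(\gamma)-x)\,d\gamma=-\int_\sigma^x\Gamma(t)\,dt=\frac12\Psi_\varkappa\Big(\log\frac{1-x}{1-\sigma}\Big).
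\]
Local uniformity follows, since the integral of $K$ is monotone in $x$ and the right side is continuous.
\end{proof}

\subsection{Positive definite minorants of $(1+t)^m$}

Put
\[
I_m:=\int(1+t)^m\,d\mu_n,\qquad h_m(t):=\frac{(1+t)^m}{I_m},\qquad t_m:=\frac{m-1}{m+n-2}.
\]
The measure $h_m\,d\mu_n$ lives near $t_m$, on the relative scale $n^{-1/2}$. The measure $K\,d\mu_n$ is narrower. We reproduce the former by averaging rescaled copies of the latter. The rescaling is a version of the classical reduction to a spherical cap; compare \cite{KL,CZ}.

\begin{proposition}\label{minorant}
Let $\eps>0$, and let $n\to\infty$ along a sequence on which $m=m(n)$ satisfies $t_m\to\sigma\in(0,1]$. For large $n$ there is a positive definite function $f$ on $\Sp^{n-1}$ such that
\[
f_0=1,\qquad f\le(1+\eps)h_m,\qquad f(1)\le e^{(n-1)(\kappa(t_m)+\eps)},
\]
and $f(t)\le0$ whenever $1-t\ge e^\eps(1-t_m)$.
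\end{proposition}

\begin{proof}
We use the variable $v=\log\frac{1-t}{1-t_m}$. With $\varkappa_m=\frac{1-t_m}{1+t_m}=\frac{n-1}{2m+n-3}$, the density of $h_m\,d\mu_n$ in this variable is
\[
\varrho_m(v)=C_m\exp\Big(\frac{n-1}2\Psi_{\varkappa_m}(v)\Big).
\]
Here $\varkappa_m\to\varkappa:=\frac{1-\sigma}{1+\sigma}$. By Laplace's method $C_m\asymp\sqrt n$, and $n^{-1/2}\varrho_m(y/\sqrt n)$ converges locally uniformly to the centered normal density $\mathfrak n(y)$ of variance $2/(1+\varkappa)$. Fix a continuous probability density $\zeta\le(1+\eps/2)\mathfrak n$ supported in some interval $[-A,A]$.

\emph{Step 1: the kernel.} By Lemma \ref{kappa} we can fix $\nu$ such that $\sigma':=\sfs(\nu)<\sigma$ and
\[
\Phi^*:=\Phi(\nu)+\tfrac12\log(1-\sigma')<\min\{0,\ \kappa^*(\sigma)+\eps/2\}.
\]
Put $\varkappa'=\frac{1-\sigma'}{1+\sigma'}>\varkappa$. Take $K$ and $\Lambda$ from Proposition \ref{kernel} for the sphere $\Sp^{n-2}$, and let
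\[
F:=\big(1+n^{11/20}(t-\Lambda)\big)K .
\]
Then $F$ is positive definite on $\Sp^{n-2}$ and $\int F\,d\mu_{n-1}=1$. Its positive part $F_+$ is at most $nK$ and vanishes for $t\le\sigma'-2n^{-11/20}$. By Proposition \ref{kernel}(b), $\int F_+\,d\mu_{n-1}\le1+O(n^{-1/20})$.

\emph{Step 2: rescaling.} Put $\theta=(1-t_m)/(1-\sigma')$, so that $\lim\theta<1$. For $|y|\le A$ define $\xi(y)>0$ by $\cosh^{-2}\xi(y)=\theta e^{y/\sqrt n}$.

Given $z\in\Sp^{n-1}$, write each $x\neq\pm z$ as
\[
x=z\tanh\xi_z(x)+x_z/\cosh\xi_z(x),
\]
where $x_z$ is a unit vector orthogonal to $z$. If $x$ is uniform, then $x_z$ is uniform and independent of $\xi_z(x)$, and $\xi_z(x)$ has the law $c_n\cosh^{1-n}\xi\,d\xi$. Let $\chi_y$ be the density, with respect to this law, of the uniform distribution on $[\xi(y),\xi(y)+1/n]$. With $dz$ the normalized surface measure, define
\[
f(\langle x,x'\rangle):=\int_{-A}^A\zeta(y)\int_{\Sp^{n-1}}\chi_y(\xi_z(x))\,\chi_y(\xi_z(x'))\,F(\langle x_z,x'_z\rangle)\,dz\,dy .
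\]
The right side is rotation invariant, and it is continuous by dominated convergence. It is an average of positive semidefinite kernels, so $f$ is positive definite. Also $f_0=1$, and
\begin{equation}\label{f1}
f(1)\le F(1)\sup_{y,\xi}\chi_y(\xi)\le e^{n\Phi(\nu)+o(n)}\theta^{-(n-1)/2}=e^{n\Phi^*+o(n)}(1-t_m)^{-(n-1)/2}.
\end{equation}
Since $\kappa^*(t_m)\to\kappa^*(\sigma)$, this is the required bound on $f(1)$.

\emph{Step 3: the density of $f\,d\mu_n$.} Writing $\xi=\xi_z(x)$, $\xi'=\xi_z(x')$ and $t'=\langle x_z,x_z'\rangle$, we have
\[
1-\langle x,x'\rangle=\frac{\cosh(\xi-\xi')-t'}{\cosh\xi\cosh\xi'} .
\]
Give $t'$ the signed measure $F\,d\mu_{n-1}$. Independently, let $Y$ have density $\zeta$, and let $\epsilon_1,\epsilon_2$ be uniform on $[0,1/n]$. Then $f\,d\mu_n$, in the variable $v$, is the distribution of $V+\tilde Y/\sqrt n$, where
\[
V=\log\frac{\cosh(\epsilon_1-\epsilon_2)-t'}{1-\sigma'},\qquad
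\tilde Y=-\sqrt n\,\log\big(\theta\cosh(\xi(Y)+\epsilon_1)\cosh(\xi(Y)+\epsilon_2)\big).
\]
We have $\tilde Y=Y+O(n^{-1/2})$ and
\[
\frac{d\tilde Y}{dY}=\frac{\tanh(\xi(Y)+\epsilon_1)+\tanh(\xi(Y)+\epsilon_2)}{2\tanh\xi(Y)}\ge1 .
\]
So, given $\epsilon_1$ and $\epsilon_2$, the density of $\tilde Y$ is at most $\zeta+o(1)$ uniformly, and it vanishes outside $[-A-1,A+1]$. Let $\mathbf P$ be the measure on triples $(t',\epsilon_1,\epsilon_2)$ obtained by replacing $F$ with $F_+$. The density $\varrho$ of $f\,d\mu_n$ in the variable $v$ then satisfies
\begin{equation}\label{density}
\varrho(v)\le\sqrt n\int_{|v-V|\le(A+1)/\sqrt n}\Big(\zeta\big(\sqrt n(v-V)\big)+o(1)\Big)\,d\mathbf P .
\end{equation}

By Step 1, $\mathbf P$ has mass $1+o(1)$, and $V\le Cn^{-11/20}$ on its support. Since $V\ge\log\frac{1-t'}{1-\sigma'}$, parts (b) and (c) of Proposition \ref{kernel} give
\begin{align}
\mathbf P(V\le-x)&\le e^{-cnx^{3/2}}&&\text{for }n^{-11/20}\le x\le1,\label{tail1}\\
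\mathbf P(V\le-x)&\le e^{n\Psi_{\varkappa'}(-x)/2+o(n)}&&\text{locally uniformly for }x>0.\label{tail2}
\end{align}

\emph{Step 4: comparison with $h_m$.} Put $v_n=(2A+2)/\sqrt n$. We consider five ranges, with constants $v_0$ small and $v_1$ large.

(i) For $v>v_n$, \eqref{density} gives $\varrho(v)\le0$. This also proves the last assertion of the proposition.

(ii) Let $|v|\le v_n$. By \eqref{tail1}, $|V|\le Cn^{-11/20}$ outside a set of $\mathbf P$-measure $o(1)$. Hence $\varrho(v)\le\sqrt n\,(\zeta(\sqrt nv)+o(1))\le(1+\eps)\varrho_m(v)$.

(iii) Let $-v_0\le v<-v_n$. Then
\[
\varrho(v)\le C\sqrt n\,\mathbf P(V\le v/2)\le C\sqrt n\,e^{-cn|v|^{3/2}},\qquad \varrho_m(v)\ge c\sqrt n\,e^{-nv^2/2}.
\]
If $v_0$ is small enough, the ratio $\varrho/\varrho_m$ is at most $Ce^{-cn^{1/4}}$.

(iv) Let $-v_1\le v\le-v_0$. Here $\Psi_{\varkappa'}(v)\le\Psi_\varkappa(v)-c$. So \eqref{density} and \eqref{tail2} give $\varrho(v)\le\varrho_m(v)$ for large $n$.

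(v) Let $v\le-v_1$. The density of $\mu_n$ in the variable $v$ is at most $c_n(2(1-t_m)e^v)^{(n-1)/2}$. Also $\Psi_{\varkappa_m}(v)-v\ge\log(2-e^v)$. Therefore
\[
h_m(t)\ge c\,(1-t_m)^{-(n-1)/2}\,(1-e^{-v_1}/2)^{(n-1)/2}.
\]
Choose $v_1$ so that $\frac12\log(1-e^{-v_1}/2)>\Phi^*$. Then \eqref{f1} gives $f(t)\le f(1)\le h_m(t)$.

The inequalities between densities hold almost everywhere, and $f$ is continuous. Hence $f\le(1+\eps)h_m$ on $[-1,1]$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
For every $\eps\in(0,1)$ there is $n_0$ with the following property. If $n\ge n_0$, $0<s<1$ and $N\ge e^{(n-1)(\kappa(s)+\eps)}$, then every absolutely monotone potential $h$ satisfies
\[
\cE(n,N;h)\ge\cW(n,N;h)\ge(1-\eps)\,N^2\int_{-1}^sh\,d\mu_n .
\]
\end{theorem}

\begin{remark}
The number $n_0$ depends only on $\eps$. Thus $h$ may vary with $n$ and $N$, and one may let $N\to\infty$ in a fixed dimension $n\ge n_0$.
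\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Bernstein's theorem, $h=\sum_ma_m(1+t)^m$ with $a_m\ge0$. It is enough to find, for each $m$, a positive definite $g\le(1+t)^m$ with
\begin{equation}\label{goal}
g_0-g(1)e^{-(n-1)(\kappa(s)+\eps)}\ge(1-\eps)\int_{-1}^s(1+t)^m\,d\mu_n .
\end{equation}
Indeed, finite sums of these functions with the coefficients $a_m$ lie in $A_{n,h}$, and monotone convergence then gives the theorem.

Suppose that no such $g$ exists along a sequence of triples $(n,m,s)$ with $n\to\infty$. Let $j_0$ be the least nonnegative integer with $1-t_{j_0}\le e^{-\eps/2}(1-s)$, and put $j=\min\{m,j_0\}$. Since $1-t_j=(n-1)/(j+n-2)$, we have $1-t_j\ge e^{-\eps}(1-s)$ for large $n$. After passing to a subsequence, $t_j\to\sigma\in[0,1]$.

If $\sigma=0$, then $j=m=o(n)$. The function $g=(1+t)^m$ is positive definite, and $g(1)/g_0\le2^m$. So it satisfies \eqref{goal} for large $n$.

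If $\sigma>0$, Lemma \ref{kappa} gives $\kappa(t_j)\le\kappa(s)+\eps/2$. Take $f$ from Proposition \ref{minorant}, with $j$ and $\eps/4$ in place of $m$ and $\eps$, and put
\[
g=(1+\eps/4)^{-1}(1+s)^{m-j}I_j\,f .
\]
Then $g\le(1+t)^m$. This is clear if $j=m$. If $j<m$, it is clear on $[s,1]$, and on $[-1,s]$ we have $f\le0$ because $j=j_0$. Finally,
\[
(1+s)^{m-j}I_j\ge\int_{-1}^s(1+t)^m\,d\mu_n,\qquad f(1)\le e^{(n-1)(\kappa(s)+3\eps/4)}.
\]
So \eqref{goal} holds for large $n$. In both cases we have a contradiction.
\end{proof}

\subsection{Discussion}

When $h\,d\mu_n$ concentrates to the left of $s$, Theorem \ref{main} meets the upper bound \eqref{random}.

\begin{corollary}\label{sharp}
Fix $t^*\in(0,1)$. Let $h(t)=e^{\beta nt}$ with $\beta=t^*/(1-t^{*2})$, or let $h(t)=(2-2t)^{-\alpha n/2}$ with $\alpha=2t^*/(1+t^*)$. If $\liminf\frac1n\log N>\kappa(t^*)$, then
\[
\cE(n,N;h)=(1+o(1))\,N^2\int_{-1}^1h\,d\mu_n .
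\]
\end{corollary}

\begin{proof}
In both cases the normalized measure $h\,d\mu_n$ concentrates at $t^*$. Apply Theorem \ref{main} with $s$ slightly larger than $t^*$, and use \eqref{random}.
\end{proof}

The next proposition shows that neither Theorem \ref{ULB} nor the bounds of \cite{Lift} can pass the Kabatiansky--Levenshtein exponent.

\begin{proposition}\label{compare}
Let $\frac1n\log N\to R$ with $0<R<\KL(s)$, and let $\tau=\tau(n,N)+o(n)$. Then, uniformly over absolutely monotone $h$,
\[
\cW_\tau(n,N;h)\le(1+o(1))\,N^2\int_{-1}^sh\,d\mu_n .
\]
\end{proposition}

\begin{proof}
Take $s'<s$ with $\KL(s')>R$. Let $(\alpha_i,\rho_i)$ be Levenshtein's rule for $N'=\lceil e^{n\KL(s')}\rceil$. By the classical asymptotics \cite{KL,Lev}, $\tau(n,N')-\tau(n,N)\ge cn$, and the largest node $\alpha_k$ tends to $s'$. If $f\in A_{n,h}$ has degree at most $\tau$ and $f_0-f(1)/N>0$, then $f(1)>0$. Hence
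\[
f_0-\frac{f(1)}N\le f_0-\frac{f(1)}{N'}\le\sum_i\rho_ih(\alpha_i).
\]
It suffices to bound this sum for $h=(1+t)^m$. By Theorem \ref{ULB} and \eqref{random} it is at most $I_m$.

Choose $j=j(n)$ with $t_j\to(s+s')/2$. Then $h_j\,d\mu_n$ has mass $1-o(1)$ on $[\alpha_k,s]$. The mass of $h_m\,d\mu_n$ on $[-1,s]$ decreases with $m$, which settles the case $m\le j$. For $m>j$ the sum is at most
\[
(1+\alpha_k)^{m-j}I_j\le(1+o(1))\int_{\alpha_k}^s(1+t)^m\,d\mu_n .\qedhere
\]
\end{proof}

\section{Optimality of the universal lower bounds}

\subsection{The closed form of the exponent}

The following identity is Salmon's solution of the variational problem \cite{Sal}. We verify it in our parametrization. The choice of the points $w_j$ was suggested by the partition function in \cite{SalD}.

\begin{lemma}\label{closed}
We have $\kappa=\mathcal F$ on $(0,1)$, and $\kappa^*(1)=\frac12\log(e/\pi)$.
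\end{lemma}

\begin{proof}
Let $\sfs(\nu)>s$. For large $n$, the polynomial $(t-s)K$ from Proposition \ref{kernel} is admissible for $\Del(n,s)$, with constant coefficient $\Lambda-s$. Theorem \ref{salmon} gives $\mathcal F(s)\le\Phi(\nu)$. By the continuity of $\kappa$ we get $\mathcal F\le\kappa$.

For the reverse inequality let $s$ be as in \eqref{elliptic}, and put $\ell=\pi\eK'/\eK$ and $q=e^{-\ell}$. For $j\ge1$ put
\[
x_j=(j-\tfrac12)\ell,\qquad w_j=\coth x_j,\qquad\nu_j=\frac{\cosh x_j}{\sinh^2x_j}.
\]
Let $\nu^{(r)}$ be $\sum_{j\le r+1}\nu_j\delta_{w_j}$, normalized to have mass one. We have $\sfs(w_j)=1/\cosh x_j$. Differentiating at $0$ the Fourier series of $\operatorname{sn}$ and of Jacobi's zeta function \cite[Chapter 22]{WW} gives
\[
\sum_j\nu_j=2\sum_{i\text{ odd}}\frac{iq^{i/2}}{1-q^i}=\frac{2k\eK^2}{\pi^2},\qquad
\sum_j\nu_j\sfs(w_j)=4\sum_{i\ge1}\frac{iq^i}{1-q^{2i}}=\frac{2\eK(\eK-\eE)}{\pi^2}.
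\]
Hence $\sfs(\nu^{(r)})\to s$.

At $v=\coth x$ we have
\[
\sum_{j\ge1}\frac{\nu_j}{w_j^2-v^2}=\frac{\sinh x}2\sum_{j\ge1}\Big(\frac1{\sinh(x-x_j)}+\frac1{\sinh(x+x_j)}\Big).
\]
By antisymmetry this vanishes at $x=i\ell$ for $i\ge1$. The left side is strictly monotone between consecutive poles. So the zero $z_i$ belonging to $\nu^{(r)}$ tends to $\coth i\ell$ as $r\to\infty$.

Now $S(\coth x)=-(1-x\frac d{dx})\log(1-e^{-2x})$, and $0\le S(w_j)-S(z_j)\le S(w_j)$. Dominated convergence and Jacobi's product formulas give
\[
\Phi(\nu^{(r)})\to\Big(1-\ell\frac d{d\ell}\Big)\log\prod_{j\ge1}\frac{1-q^{2j}}{1-q^{2j-1}}
=\Big(1-\ell\frac d{d\ell}\Big)\Big(\frac12\log\frac{\eK}\pi+\frac14\log k+\frac\ell8\Big).
\]
Since
\[
\frac{d\ell}{dk}=-\frac{\pi^2}{2k(1-k^2)\eK^2},\qquad \frac{d\eK}{dk}=\frac{\eE-(1-k^2)\eK}{k(1-k^2)},
\]
this limit equals $\mathcal F(s)$. Thus $\kappa\le\mathcal F$.

Finally, as $k\to1$ we have $1-s\sim1/\eK$ and $\mathcal F(s)=\frac12\log(\eK/\pi)+\frac12+o(1)$. This gives the value of $\kappa^*(1)$.
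\end{proof}

\subsection{No auxiliary function gives a better exponent}

\begin{theorem}\label{converse}
Let $0<s<1$, $0<R<\kappa(s)$ and $\eps>0$. For all large $n$, all $N\le e^{nR}$ and all nondecreasing $h:[-1,1]\to[0,\infty]$,
\[
\cW(n,N;h)\le e^{\eps n}N^2\int_{-1}^sh\,d\mu_n .
\]
\end{theorem}

\begin{proof}
We turn a good polynomial for energy into a good polynomial for codes. Choose $s_1<s$ with $\kappa(s_1)>R$. Then choose $\nu$ with $\sigma:=\sfs(\nu)>s_1$ and $\Phi(\nu)<\kappa(s_1)+\eps/2$. Let $K=\sum_kK_kP_k^{(n)}$ and $\Lambda$ be as in Proposition \ref{kernel}, and put
\[
\tilde K:=\sum_kK_k\Big(\frac12\int_{-1}^1P_k^{(n)}(b)\,db\Big)P_k^{(n)} .
\]
Then $K-\tilde K$ is positive definite, with constant coefficient $0$.

By the product formula for Gegenbauer polynomials, $\tilde K\,d\mu_n$ is the law of
\[
xb+y\sqrt{(1-x^2)(1-b^2)},
\]
where $x,b,y$ are independent, $x$ has the law $K\,d\mu_n$, $b$ is uniform on $[-1,1]$, and $y$ has the law $\mu_{n-1}$. In particular $\tilde K\ge0$. In probability, $y\to0$, and $x\to\sigma$ by Proposition \ref{kernel}(b).

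Fix $b_0\in(s_1/\sigma,1)$. For $(x,y)$ near $(\sigma,0)$, the displayed function of $b\in[-b_0,b_0]$ has derivative in $(0,1)$, and its range contains $[0,s_1]$. Writing $\mu_n'$ for the density of $\mu_n$, we conclude that $\tilde K\mu_n'\ge1/3$ on $[0,s_1]$ for large $n$.

Let $I=\int_{-1}^sh\,d\mu_n$, which we may assume finite. Since $h$ is nondecreasing, $h(0)\le3I$. Integrating over $[t,t+1/n]$ also gives $h(t)\mu_n'(t)\le CnI$ for $0\le t\le s_1$. Hence
\[
h\le3I+3CnI\,\tilde K\qquad\text{on }[-1,s_1].
\]

Let $f\in A_{n,h}$ be a polynomial. If $f_0\le3I$, then $f_0-f(1)/N\le3I$, because $f(1)\ge f_0$. Otherwise put
\[
g:=f-3I+3CnI\Big(K-\tilde K+\frac{(t-\Lambda)K}{\Lambda-s_1}\Big).
\]
This polynomial is positive definite, with $g_0=f_0-3I>0$. On $[-1,s_1]$ we have $K+(t-\Lambda)K/(\Lambda-s_1)\le0$, so $g\le0$ there. Therefore
\[
\Del(n,s_1)\,(f_0-3I)\le g(1)\le f(1)+C'nI\,K(1).
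\]
By Theorem \ref{salmon} and Lemma \ref{closed}, $\Del(n,s_1)=e^{n\kappa(s_1)+o(n)}\ge N$. Since $f(1)>0$, it follows that
\[
f_0-\frac{f(1)}N\le3I+\frac{C'nI\,K(1)}{\Del(n,s_1)}\le e^{\eps n}I
\]
for large $n$.
\end{proof}

Theorems \ref{main} and \ref{converse}, together with Laplace's method, determine the exponent of the Delsarte--Yudin program.

\begin{corollary}\label{exponent}
Let $\frac1n\log N\to R>0$ and $s_R=\kappa^{-1}(R)$. Let $h=h^{(n)}$ be absolutely monotone potentials such that $\frac1n\log h^{(n)}$ converges locally uniformly on $[0,1)$ to a function $\phi$. Then
\[
\lim_{n\to\infty}\frac1n\log\frac{\cW(n,N;h)}{N^2}=\max_{0\le t\le s_R}\Big(\phi(t)+\frac12\log(1-t^2)\Big).
\]
\end{corollary}

By Proposition \ref{compare}, the exponent of the ULB is at most the same maximum taken over the shorter interval $[0,\KL^{-1}(R)]$.

\subsection{Examples}

\begin{example}
For the Newton potential, the exponent in Corollary \ref{exponent} is $\frac12\log\frac{1+s_R}2$. That of the ULB is at most $\frac12\log\frac{1+\KL^{-1}(R)}2$. So the improvement is exponential at every rate $R>0$. The same holds for the Riesz potentials with $p/n\to\alpha\ge1$.
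\end{example}

\begin{example}
We have $\kappa(1/2)=0.274902\ldots$ and $\KL(1/2)=0.277913\ldots$; see \cite{Sal}. By Corollary \ref{sharp}, random codes are asymptotically optimal for $e^{2nt/3}$ and for $(2-2t)^{-n/3}$ when $N\ge e^{0.275n}$. At rates between these two constants, the ULB is exponentially smaller than the true minimal energy.
\end{example}

\begin{example}
Let $p>d=n-1$ and $h=(2-2t)^{-p/2}$. The Riesz constant $C_{p,d}$ is defined by $\cE(n,N;h)\sim C_{p,d}|\Sp^d|^{-p/d}N^{1+p/d}$ as $N\to\infty$ \cite{HS}. Fix $d$ large. By Lemma \ref{closed}, Theorem \ref{main} applies for all large $N$ with $\sqrt{2-2s}=\ell:=e^{2\eps}\sqrt{2e/\pi}\,N^{-1/d}$. As $N\to\infty$,
\[
\int_{-1}^sh\,d\mu_n\sim\frac{|\Sp^{d-1}|}{|\Sp^d|}\cdot\frac{\ell^{\,d-p}}{p-d}.
\]
Also $|\Sp^d|^{1/d}\sim\sqrt{2\pi e/d}$ as $d\to\infty$. After renaming $\eps$ we obtain, for $d\ge d_0(\eps)$ and all $p>d$,
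\[
C_{p,d}\ge(1-\eps)\,\frac{|\Sp^{d-1}|}{p-d}\Big(\frac{(1+\eps)\sqrt d}\pi\Big)^{d-p}.
\]
With $\KL$ in place of $\kappa$, the same computation gives $\sqrt{e/(8\pi)}=0.3288\ldots$ in place of $1/\pi=0.3183\ldots$.
\end{example}

\begin{remark}
Our results are asymptotic in the dimension, and they do not replace Theorem \ref{ULB} or \cite{Lift} for small $n$. Theorem \ref{converse} concerns a fixed $s$ and allows a factor $e^{\eps n}$. When $h\,d\mu_n$ concentrates to the right of $s_R$, we have found the exponent of the linear program but not that of $\cE$. Let $s(n,N)$ be the least possible maximal inner product among $N$ points. For $h=(1+t)^m$, the energy $\cE(n,N;h)$ lies between $(1+s(n,N))^m$ and $N^2(1+s(n,N))^m$. So finding the exponent of $\cE$ for all $h$ would also determine the asymptotic rate of maximal spherical codes, which is an open problem.
\end{remark}

\end{document}
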